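# UNIVERSALLY STABLE PARAMETRISATIONS FOR THE GIBBS SAMPLER IN LINEAR HIERARCHICAL MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Gibbs sampler which chooses its own parametrisation at each step and has spectral gap at least $1/(1600\,nN)$ for every linear hierarchical model with $n$ unknowns and $N$ log-concave factors. The bound is independent of the data, the design and the error distributions, and it requires neither smoothness nor strong convexity. We also determine exactly what is possible when the parametrisation is chosen without regard to the state. The worst-case rate of convergence, in relative entropy and in $L^2$, is then given by the smallest probability with which an update contains a circuit of the design. This result extends Shearer's inequality to log-concave variables conditioned on linear constraints. Positivity of the same probability is necessary and sufficient for geometric ergodicity under all monotone tails, heavy or light.

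## 1. Introduction

The performance of the Gibbs sampler in a hierarchical model depends on the coordinates in which it is run. For Gaussian models this dependence is well understood [8, 18, 23]. Papaspiliopoulos and Roberts [15] showed that it becomes much more severe outside that class. In a two-level model the centred and non-centred samplers can be uniformly, geometrically or sub-geometrically ergodic, according to the tails of the errors. Since the two tend to fail in opposite circumstances, they recommended combining them. The interweaving strategy of Yu and Meng [22] develops the same idea.

This leaves a basic question. Is there a way of combining parametrisations which works whatever the errors and the data may be, and how fast does it converge?

The available quantitative theory depends on how well conditioned the target is. Ascolani, Lavenant and Zanella [1] obtain entropy contraction in terms of a condition number for smooth, strongly log-concave targets. For the uniform law on a convex body containing a unit ball, Kook and Vempala [12] bound the relaxation time of the coordinate Gibbs sampler by $O(n^3\|\mathrm{Cov}\|\log n)$. In a hierarchical model such quantities vary with the scales of the errors and with the data, and they are what a reparametrisation is meant to control.

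We answer the question for linear hierarchical models of any depth and design, in three theorems.

1. A Gibbs sampler which draws its parametrisation from the local scales of the errors has relaxation time at most $1600\,nN$ for all log-concave errors (Theorem 4.1).
2. If the updates are drawn independently of the state, the worst-case gap over log-concave errors equals an explicit combinatorial quantity $\gamma$, and relative entropy always contracts by the factor $1-\gamma$ (Theorem 3.1).
3. Such a sampler is geometrically ergodic for all errors with monotone tails if and only if $\gamma>0$ (Theorem 3.3).

In the random effects model with $m$ groups, the best state-independent mixture of centrings has worst-case gap exactly $2^{-m}$. The state-dependent sampler has a gap of order at least $m^{-2}$.

Section 2 introduces the models and gives an example in which centring and non-centring fail together. Section 3 treats parametrisations chosen independently of the state, and Section 4 the state-dependent sampler. Section 5 discusses related work and limitations. All proofs are in Section 6. They rest on a maximum entropy coupling, a Hardy-type inequality along lines, and a Riccati equation for the local scale of a convex function.

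## 2. Models, parametrisations and an example

### 2.1. Linear hierarchical models

Collect the parameters and missing data in $x\in\mathbb R^n$. We consider posteriors

$$\pi(dx)\ \propto\ \prod_{e=1}^N f_e(a_e\cdot x)\,dx=e^{-U(x)}dx,\qquad U(x)=\sum_{e=1}^N\phi_e(a_e\cdot x). \tag{1}$$

The *design* $A$ has nonzero rows $a_1,\dots,a_N$ and rank $n$. The data are absorbed into the factors $f_e=e^{-\phi_e}$, and $\pi$ is assumed proper. We call $z_e=a_e\cdot x$ the $e$th error. Nested, crossed and state-space models with independent scalar errors have this form. So do generalised linear mixed models with given variance parameters. Our running example is

$$Y_i=X_i+Z_{1i},\qquad X_i=\Theta+Z_{2i},\qquad i=1,\dots,m, \tag{2}$$

with a flat prior on $\Theta$, so that $n=m+1$ and $N=2m$. The errors are independent but need not be identically distributed.

The model is *log-concave* if each $\phi_e:\mathbb R\to(-\infty,\infty]$ is convex and lower semicontinuous. Hard constraints and non-differentiable potentials are allowed. The model has *monotone tails* if each $f_e$ is positive, continuous, integrable, and monotone on each of the two half-lines outside some bounded interval. This includes Gaussian, double exponential, exponential power and Student errors in any combination.

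### 2.2. Gibbs updates and circuits

For a subspace $V\subset\mathbb R^n$, let $P_V$ redraw $x$ from the conditional law of $\pi$ on $x+V$. Every block update in every linear parametrisation is of this type. A *scheme* is a probability law $\alpha$ on subspaces, and its sampler is $P_\alpha=\int P_V\,\alpha(dV)$.

All the kernels $P$ whose gap we bound are reversible and positive semidefinite. Their $L^2(\pi)$ rate is therefore $1-\mathrm{gap}(P)$, where

$$\mathrm{gap}(P)=\inf_F\frac{\mathcal E(F)}{\mathrm{Var}_\pi F},\qquad \mathcal E(F)=\langle F,(I-P)F\rangle_\pi .$$

For reversible chains, a positive gap is equivalent to geometric ergodicity from $\pi$-almost every starting point [17, 19].

**Definition 2.1.** A nonzero $c\in\mathbb R^n$ is a *circuit* if its support $\{e:a_e\cdot c\ne0\}$ is minimal under inclusion among the supports of nonzero vectors. Let $\mathcal C$ contain one circuit from each such line, normalised by $\|Ac\|_1=1$. The *coverage* of a scheme is

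$$\gamma(\alpha)=\min_{c\in\mathcal C}\alpha\{V:c\in V\}.$$

A circuit is determined up to a multiple by its support, so $\mathcal C$ is finite. In (2) with $m\ge2$ there are $m+2^m$ circuits. The first $m$ move a single $X_i$. The others, denoted $c_S$ for $S\subset\{1,\dots,m\}$, add a common constant to $\Theta$ and to the $X_i$ with $i\in S$. Updating along $c_S$ means updating $\Theta$ with the groups in $S$ non-centred and the rest centred.

### 2.3. An example with two groups

Take $m=2$. Let $Z_{11}$ and $Z_{22}$ be $N(0,\epsilon^2)$, and let $Z_{12}$ and $Z_{21}$ be $N(0,1)$. The posterior variance of $\Theta$ exceeds $1/2$. Nevertheless the centred update moves $\Theta$ only by $O(\epsilon)$, because of $Z_{22}$. The non-centred update does the same, because of $Z_{11}$. The direction that is needed is $c_{\{2\}}$. The value of such group-specific choices for Gaussian models is known from [23].

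Now give $Z_{12}$ and $Z_{21}$ Cauchy distributions. The proof of Theorem 3.3 shows that no mixture of the centred and non-centred samplers is then geometrically ergodic. The next section shows that a missing circuit is the only obstacle to stability for all error distributions.

## 3. Convergence under state-independent parametrisations

### 3.1. Log-concave errors

Write $\mathrm{KL}$ for relative entropy, and $\nu_V$ for the image of a law $\nu$ in the quotient $\mathbb R^n/V$.

**Theorem 3.1.** *Fix a design $A$ and a scheme $\alpha$, and put $\gamma=\gamma(\alpha)$.*

1. *For every log-concave model and every $\nu$ with $\mathrm{KL}(\nu|\pi)<\infty$,*
$$\int \mathrm{KL}(\nu_V|\pi_V)\,\alpha(dV)\le(1-\gamma)\,\mathrm{KL}(\nu|\pi). \tag{3}$$
*Consequently $\mathrm{KL}(\nu P_\alpha^t|\pi)\le(1-\gamma)^t\,\mathrm{KL}(\nu|\pi)$ and $\mathrm{gap}(P_\alpha)\ge\gamma$.*
2. *The infimum of $\mathrm{gap}(P_\alpha)$ over Gaussian models with design $A$ equals $\gamma$. In particular, the constant in (3) is optimal for every $A$ and $\alpha$.*

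The law of $Ax$ is that of $N$ independent variables conditioned on $N-n$ linear constraints, when the $f_e$ are integrable. With no constraints the circuits are the coordinate directions, and (3) is Shearer's inequality. Two classical consequences survive the conditioning as follows.

**Corollary 3.2.** *Consider a log-concave model. Let $\mathrm{Var}_c$ denote conditional variance on lines parallel to $c$, and let $\nu_e,\pi_e$ be the laws of $z_e$. Then*

$$\mathrm{Var}_\pi F\le\sum_{c\in\mathcal C}\mathbf E_\pi\mathrm{Var}_cF,\qquad \sum_{e=1}^N\mathrm{KL}(\nu_e|\pi_e)\le(N-n+1)\,\mathrm{KL}(\nu|\pi).$$

### 3.2. Errors with arbitrary tails

Heavy-tailed errors can make the posterior multimodal, and we no longer seek a gap that is uniform in the data. The coverage still decides stability, and it still bounds the rate in the tails.

**Theorem 3.3.** *Fix $A$ and $\alpha$, and put $\gamma=\gamma(\alpha)$.*

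1. *If $\gamma>0$, then $P_\alpha$ is geometrically ergodic for every model with monotone tails. Moreover,*
$$\lim_{R\to\infty}\ \sup\bigl\{\langle F,P_\alpha F\rangle_\pi:\ \|F\|_{L^2(\pi)}=1,\ F=0\text{ on }\{\|Ax\|_1\le R\}\bigr\}\le1-\gamma. \tag{4}$$
2. *There is a model with only Gaussian and Cauchy factors for which $\mathrm{gap}(P_\alpha)\le\gamma$. If $\gamma=0$, its sampler is not geometrically ergodic.*

### 3.3. Consequences for particular designs

Among schemes that update along lines, the uniform law on $\mathcal C$ is optimal, with worst-case gap $1/|\mathcal C|$. Table 1 gives examples.

| Design | Circuits | Best worst-case gap |
|---|---|---|
| $N=n$ | change one error | $1/n$ |
| Errors with a prescribed sum | transfer between two errors | $2/\{N(N-1)\}$ |
| First-order state-space model of length $T$ | shift an interval of states | $2/\{T(T+1)\}$ |
| Model (2), $m\ge2$ | move one $X_i$, or $c_S$ | $1/(2^m+m)$ |

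*Table 1. The state-space model has a factor for each $x_t$ and each $x_t-\rho_tx_{t-1}$, with $\rho_t\neq0$. Its circuits are indicators of intervals once the states are rescaled so that $\rho_t=1$.*

The theorems also cover two-component samplers of the kind studied in [15].

**Corollary 3.4.** *In (2) with $m\ge2$, alternately draw $X$ given $\Theta$ and update along $c_S$, where $S$ is drawn afresh from a law $\beta$. The worst-case gap of the $\Theta$-chain over log-concave errors is exactly $\min_S\beta(S)\le2^{-m}$. This chain is geometrically ergodic for all errors with monotone tails if and only if $\beta(S)>0$ for every $S$.*

*Remark 1.* Tossing a fair coin for each group, to decide whether to centre it, is thus always stable. It is also the minimax choice of $\beta$.

*Remark 2.* Applying several updates in turn, as in interweaving, does not replace a missing circuit. Indeed $\|F-P_{V_1}\cdots P_{V_k}F\|\le\sum_j\|F-P_{V_j}F\|$, so the product has no $L^2$ gap when the mixture has none.

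*Remark 3.* The worst cases use different error laws in different groups. They do not conflict with the results of [15], where the groups share their error laws.

## 4. A Gibbs sampler which chooses its parametrisation

The exponential loss in Corollary 3.4 disappears if the choice of parametrisation may depend on the state. Consider a log-concave model, and let $J_e$ be the interior of the domain of $\phi_e$. If some $\phi_e$ is affine on all of $\mathbb R$, we absorb it into the other factors. This is possible because propriety forces the remaining rows to span $\mathbb R^n$.

Fix $M\ge1$ at least as large as the number of non-Gaussian factors. The choice $M=N$ is always allowed.

**Definition 4.1.** The *local scale* $s_e(z)$, for $z\in J_e$, is given by

$$\frac1{s_e(z)}=\inf_u\Bigl\{\int u'^2+M\int u^2\,d\phi_e'\Bigr\}, \tag{5}$$

where $u$ ranges over Lipschitz functions with compact support in $J_e$ and $u(z)=1$.

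Thus $s_e$ is the diagonal of the Green function of $-d^2/dz^2+M\phi_e''$. It depends on the single factor $f_e$, and it is unchanged by exponential tilting of that factor.

| Error distribution | $s(z)$ |
|---|---|
| Gaussian, standard deviation $\sigma$ | $\sigma/(2\sqrt M)$ |
| Double exponential, scale $\sigma$ | $\lvert z\rvert+\sigma/(2M)$ |
| Uniform on $(a,b)$ | $(z-a)(b-z)/(b-a)$ |
| Gamma, shape $\kappa\ge1$ | $z/\sqrt{1+4M(\kappa-1)}$ |

*Table 2. Local scales of some error distributions.*

A *basis* is a set $B$ of $n$ indices for which the submatrix $A_B$ is invertible. The errors $(z_e)_{e\in B}$ then form a parametrisation of the model. Define probabilities on bases by

$$p_B(x)\ \propto\ \det(A_B)^2\prod_{e\in B}s_e(a_e\cdot x)^{-2},\qquad \sum_Bp_B(x)=1. \tag{6}$$

One step of the *self-centring Gibbs sampler* is as follows.

1. Draw $B$ with probability $p_B(x)$, and draw $e$ uniformly from $B$.
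2. Holding the other errors in $B$ fixed, redraw $z_e$ from the density proportional to $\pi(x)p_B(x)$.

These are ordinary Gibbs updates for the joint law $\pi(dx)p_B(x)$. The $x$-chain is therefore reversible with respect to $\pi$.

**Theorem 4.1.** *For every log-concave model, the self-centring Gibbs sampler satisfies*

$$\mathrm{gap}\ \ge\ \frac1{1600\,nM}.$$

*In particular, with $M=N$ the gap is at least $1/(1600\,nN)$ for all designs, data and error distributions.*

*Remark 4.* In (2), a basis contains both errors of one group and one error from each of the others. Each of these other groups is centred with odds $s_{2i}^2:s_{1i}^2$. So a group tends to be centred when its observation equation is locally the more precise one.

*Remark 5.* The normalising constant in (6) is one $n\times n$ determinant. Step 1 is volume sampling, which takes polynomial time [6]. Step 2 is a one-dimensional draw. No mode, covariance estimate or preliminary run is needed.

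## 5. Discussion

For linear hierarchical models, the results separate two requirements. Stability under all tails requires that every circuit be covered. A rate that is polynomial for every design and all log-concave errors requires, among one-dimensional updates, that the choice depend on the state. The rule (6) achieves such a rate.

Several ingredients come from earlier work.

- Circuits and their sign-consistent decompositions are due to Rockafellar [20], and are used in separable convex optimisation [11]. Related Gibbs samplers on lattice points are studied in [21].
- Comparing a Gibbs update with part of a transport to the target is the idea of [1], which uses triangular maps. We use an entropic coupling instead, and its Markov property is familiar from Schrödinger's problem [13].
- For uniform laws on spheres, versions of (3) involving pairs of coordinates appear in [3, 4, 5]. Pairs are the circuits of a single constraint.
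- For uniform laws on polytopes, the metric underlying (6) is that of the Dikin walk, whose warm-start bound is also $O(nN)$ [10]. The weight $1/(4s_e^2)$ is the optimal Hardy weight of [7].
- Bounding a gap by duality and a Bochner identity is classical. See [12, 14] for recent gap estimates for hit-and-run and Gibbs samplers.

There are limits to what we have proved. Theorem 4.1 counts exact one-dimensional updates, and we do not know whether its factor $M$ is necessary. Theorem 3.3 gives no bound on the time spent moving between modes. Models with unknown variance components are not in general of the form (1), and the analogue of a circuit for them remains to be found.

## 6. Proofs of the results

We use the following fact [20]. Every $v\in\mathbb R^n$ has a *conformal decomposition* $v=\sum_{c\in\mathcal C}\lambda_cc$, in which each nonzero $\lambda_c\,a_e\cdot c$ has the sign of $a_e\cdot v$. Such a decomposition satisfies $\|\lambda\|_1=\|Av\|_1$. It can be chosen measurably, for instance by minimising the Euclidean norm of $\lambda$.

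Write $C\lambda=\sum_c\lambda_cc$ and $K=|\mathcal C|$, and let $H$ denote differential entropy. If a random vector has finite first moments and finite entropy, then so does each of its surjective linear images, by subadditivity. All the entropies below are therefore finite.

**Lemma 6.1.** *Let $\nu,\pi$ have finite first moments and finite entropies, and let $\delta>0$. There is a pair $(X,\Lambda)$ in $\mathbb R^n\times\mathbb R^{\mathcal C}$ with $X\sim\nu$ and $Y=X+C\Lambda\sim\pi$, such that*

$$\mathbf E\bigl(\|\Lambda\|_1-\|AC\Lambda\|_1\bigr)\le\delta. \tag{7}$$

*Moreover, put $X_S=X+\sum_{c\in S}\Lambda_cc$. If $S\subset\mathcal C$ is an independent random set containing each $c$ with probability $\gamma$, then*

$$\mathbf E_S\,H(X_S)\ge(1-\gamma)H(\nu)+\gamma H(\pi)-\delta. \tag{8}$$

**Proof.** Let $\mathcal K$ be the class of laws of $(X,\Lambda)$ with finite first moments, finite entropy, $X\sim\nu$ and $Y\sim\pi$.

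Take any coupling $(X,Y)$ of finite entropy, for example the independent one. Decompose $Y-X$ conformally, and add to the coefficients a small independent Gaussian vector in $\ker C$. The result belongs to $\mathcal K$. Hence $\mathcal K$ is nonempty, and

$$W:=\inf_{\mathcal K}\mathbf E\|AC\Lambda\|_1=\inf_{\mathcal K}\mathbf E\|\Lambda\|_1 .$$

For $0<\epsilon<1$ consider $G_\epsilon=\mathbf E\|\Lambda\|_1-\epsilon H(X,\Lambda)$. Comparison with a double exponential density gives

$$H(X,\Lambda)\le H(\nu)+\mathbf E\|\Lambda\|_1+K\log2,$$

so $G_\epsilon$ is bounded below. Choose a member of $\mathcal K$ within $\epsilon^2$ of the infimum. As $\epsilon\to0$, these choices satisfy $\limsup G_\epsilon\le W$, and therefore $\limsup\mathbf E\|\Lambda\|_1\le W$. Since $\mathbf E\|AC\Lambda\|_1\ge W$, (7) holds for small $\epsilon$. We also take $\epsilon\le\delta$.

Fix $S$. Construct a new pair by drawing $X_S$ and then drawing $\Lambda_S$ and $\Lambda_{S^c}$ independently from their conditional laws given $X_S$. This preserves the laws of $(X,\Lambda_S)$ and $(Y,\Lambda_{S^c})$. The new pair thus lies in $\mathcal K$ and has the same $\mathbf E\|\Lambda\|_1$. The changes of variables involved have unit Jacobian, so its entropy is $H(X,\Lambda_S)+H(Y,\Lambda_{S^c})-H(X_S)$. Near-minimality gives

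$$H(X_S)\ge H(X,\Lambda_S)+H(Y,\Lambda_{S^c})-H(X,\Lambda)-\epsilon. \tag{9}$$

Order $\mathcal C$. The chain rule gives $H(\Lambda_S|X)\ge\sum_{c\in S}H(\Lambda_c|X,\Lambda_{<c})$. Hence

$$\mathbf E_SH(\Lambda_S|X)\ge\gamma H(\Lambda|X),\qquad\text{and likewise}\qquad \mathbf E_SH(\Lambda_{S^c}|Y)\ge(1-\gamma)H(\Lambda|Y).$$

Average (9) over $S$ and use $H(X,\Lambda)=H(Y,\Lambda)$. The joint entropy cancels, leaving (8). ∎

**Proof of Theorem 3.1.** 1. We may assume $\gamma>0$. A proper log-concave law has exponential moments, so $\mathrm{KL}(\nu|\pi)<\infty$ implies that $\nu$ has finite first moments and finite entropy.

Suppose first that all the $\phi_e$ are $L$-Lipschitz. Draw $V\sim\alpha$, and retain each circuit $c\in V$ with probability $\gamma/\alpha\{V:c\in V\}$. The retained set $S$ lies in $V$ and contains each circuit with probability $\gamma$. Take $(X,\Lambda)$ from Lemma 6.1, independent of $(V,S)$.

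Condition on $(X,\Lambda)$ and fix $e$. Put $z=a_e\cdot X$, $t_c=\Lambda_c\,a_e\cdot c$, $t=\sum_ct_c$ and $t_S=\sum_{c\in S}t_c$. By symmetry suppose $t\ge0$, and let $t^-=\sum_c\max(-t_c,0)$.

Let $\bar t_S$ be the point of $[0,t]$ nearest to $t_S$. Then $|\bar t_S-t_S|\le t^-$, and so $|\mathbf E_S\bar t_S-\gamma t|\le t^-$. On $[z,z+t]$ bound $\phi_e$ by its chord, whose slope is at most $L$ in modulus. This yields

$$\mathbf E_S\,\phi_e(z+t_S)\le(1-\gamma)\phi_e(z)+\gamma\phi_e(z+t)+2Lt^- .$$

Here $2t^-=\sum_c|t_c|-|t|$. Summing over $e$ and using (7),

$$\mathbf E\,U(X_S)\le(1-\gamma)\mathbf E_\nu U+\gamma\mathbf E_\pi U+L\delta. \tag{10}$$

Now $\mathrm{KL}(\mu|\pi)=\mathbf E_\mu U-H(\mu)+\text{const}$, and this vanishes at $\mu=\pi$. So (8) and (10) give

$$\mathbf E_S\,\mathrm{KL}\bigl(\mathcal L(X_S)\,|\,\pi\bigr)\le(1-\gamma)\mathrm{KL}(\nu|\pi)+(L+1)\delta .$$

Because $X_S-X\in V$, the image of $\mathcal L(X_S)$ in $\mathbb R^n/V$ is $\nu_V$. Relative entropy decreases under this projection. Letting $\delta\to0$ proves (3).

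In general, let $\phi_e^{(j)}(z)=\inf_w\{\phi_e(w)+j|z-w|\}$. For large $j$ these functions are convex and Lipschitz, and they increase to $\phi_e$. Take $x_0$ with $U(x_0)<\infty$, and a sphere about $x_0$ on which $U>U(x_0)+1$. By compactness, $U^{(j)}>U(x_0)+1$ on this sphere for large $j$. By convexity $U^{(j)}$ then grows at least linearly.

It follows that the corresponding posteriors $\pi^{(j)}$ are proper and converge to $\pi$ in total variation. Monotone convergence gives $\mathrm{KL}(\nu|\pi^{(j)})\to\mathrm{KL}(\nu|\pi)$. Lower semicontinuity of relative entropy and Fatou's lemma give (3).

The contraction follows from $\mathrm{KL}(\nu P_V|\pi)=\mathrm{KL}(\nu_V|\pi_V)$ and convexity. For the gap, apply (3) to $\nu=(1+\epsilon F)\pi$, with $F$ bounded and centred. The terms of order $\epsilon^2$ give $\langle F,P_\alpha F\rangle\le(1-\gamma)\|F\|^2$.

2\. Choose a circuit $c$ attaining $\gamma$, and any linear functional $\tau$ with $\tau(c)=1$. Let $\zeta(x)$ be the vector of errors outside the support of $c$. Minimality of the support gives $\ker\zeta=\mathbb Rc$. Therefore, if $c\notin V$, there is a constant $C_V$ with

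$$|\tau(v)|\le C_V|\zeta(v)|,\qquad v\in V. \tag{11}$$

Use centred Gaussian factors with precision $1$ on the support of $c$ and precision $L$ elsewhere. Conditioning on lines parallel to $c$ shows that $\mathrm{Var}_\pi\tau\ge\|Ac\|_2^{-2}$ for every $L$.

Write $\mathcal E_V$ for the Dirichlet form of $P_V$. If $c\notin V$, then (11) gives $\mathcal E_V(\tau)\le C_V^2/L$. For every $V$ we have $\mathcal E_V(\tau)\le\mathrm{Var}_\pi\tau$. By dominated convergence, $\limsup_{L\to\infty}\mathrm{gap}(P_\alpha)\le\alpha\{V:c\in V\}=\gamma$. ∎

**Proof of Corollary 3.2.** For the first inequality take $V=\mathbb Rc$, with $c$ uniform on $\mathcal C$. For the second take $V=a_e^\perp$, with $e$ uniform. A circuit annihilates at least $n-1$ rows, so in this case $\gamma\ge(n-1)/N$. ∎

**Proof of Theorem 3.3.** 1. By the assumptions on the factors, there is a constant $D\ge1$ such that $f_e(z)\le Df_e(z')$ whenever $z'$ lies between $0$ and $z$. For $c\in\pm\mathcal C$ and $R\ge1$, put

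$$T_c=\{x:\ (a_e\cdot x)/(a_e\cdot c)\ge R\ \text{ for all $e$ in the support of }c\}.$$

Write a line parallel to $c$ as $x_0+tc$. Choose $x_0$ so that the smallest of the ratios $(a_e\cdot x_0)/(a_e\cdot c)$ over the support is zero, attained at $e_0$ say. The line meets $T_c$ in $\{t\ge R\}$. For $0\le t'\le1$ and $t\ge R$,

$$\frac{\pi(x_0+tc)}{\pi(x_0+t'c)}\le D^N\,\frac{f_{e_0}(t\,a_{e_0}\cdot c)}{f_{e_0}(t'\,a_{e_0}\cdot c)} .$$

Each $f_e$ is integrable and locally bounded below. Hence the conditional probability of $T_c\cup T_{-c}$, on any line parallel to $c$, is at most some $\epsilon(R)$ which tends to $0$ as $R\to\infty$. The bound is uniform in the line and in $c$.

If $\|Ax\|_1>KR$, a conformal decomposition of $x$ has a coefficient of modulus at least $R$. Then $x\in T_c\cup T_{-c}$ for the corresponding circuit. So we can partition $\{\|Ax\|_1>KR\}$ into sets $E_c\subset T_c\cup T_{-c}$, indexed by $c\in\mathcal C$.

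Suppose $F$ vanishes outside these sets and $\|F\|=1$. If $c\in V$, then $P_V1_{E_c}\le\epsilon$, and so $\|P_V(F1_{E_c})\|\le\sqrt\epsilon$. Thus

$$\|P_VF\|\le K\sqrt\epsilon+\Bigl(\sum_{c\notin V}\|F1_{E_c}\|^2\Bigr)^{1/2}.$$

Averaging the squares over $V$ gives $\langle F,P_\alpha F\rangle\le(K\sqrt\epsilon+\sqrt{1-\gamma})^2$. This proves (4).

Now let $F\in L^2(\pi)$ be arbitrary, and abbreviate $P_{\mathbb Rc}$ and $\mathcal E_{\mathbb Rc}$ to $P_c$ and $\mathcal E_c$. Writing $F=(F-P_cF)+P_cF$ gives

$$\|F1_{E_c}\|^2\le2\mathcal E_c(F)+2\epsilon\|F\|^2 .$$

Fix $R$ so that $2K\epsilon\le1/2$. Enclose $\{\|Ax\|_1\le KR\}$ in a parallelepiped $Q$ whose edges are parallel to $n$ independent circuits. Subtract a constant from $F$ so that $\int_QF\,d\pi=0$.

On $Q$, the density of $\pi$ is bounded above and below. The Efron–Stein inequality for the uniform law on $Q$ therefore gives $\|F1_Q\|^2\le C_Q\sum_c\mathcal E_c(F)$ for some constant $C_Q$. Adding the two estimates,

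$$\mathrm{Var}_\pi F\le\|F\|^2\le(2C_Q+4)\sum_c\mathcal E_c(F).$$

Finally, $\mathcal E_V\ge\mathcal E_c$ whenever $c\in V$. The Dirichlet form of $P_\alpha$ is thus at least $\gamma\,\mathcal E_c$ for every $c$, and the gap is positive.

2\. Take $c,\tau,\zeta$ as in (11). Use standard Cauchy factors on the support of $c$, and standard Gaussian factors elsewhere. Integrating along $c$ shows that $\pi(|\zeta|>\sqrt L)=O(e^{-L/4})$.

Integrating over a tube around $\mathbb Rc$ shows that $\psi(L):=\pi(\tau>L)$ is at least a constant times $L^{-2N}$ for large $L$. Hence $\psi(L)\le2^{2N+1}\psi(2L)$ along some sequence $L\to\infty$.

Let $F_L=\min\{(\tau/L-1)_+,1\}$. By the symmetry of $\pi$, $\mathrm{Var}_\pi F_L\ge\psi(2L)/2$. Suppose $c\notin V$, and consider one stationary step of $P_V$. If $|\zeta|\le\sqrt L$ both before and after the step, (11) shows that $F_L$ changes by at most $2C_V/\sqrt L$. It does not change at all unless $\tau>L$ at one of the two points. Thus, along the sequence,

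$$\mathcal E_V(F_L)=O\bigl(\psi(L)/L+e^{-L/4}\bigr)=o(\mathrm{Var}_\pi F_L).$$

Dominated convergence gives $\mathrm{gap}(P_\alpha)\le\gamma$. ∎

**Proof of Corollary 3.4.** Let $\alpha$ update the whole of $X$ with probability $1/2$, and update along $c_S$ with probability $\beta(S)/2$. Then $\gamma(\alpha)=\min_S\beta(S)/2$. On functions of $\Theta$, the Dirichlet form of $P_\alpha$ is half that of the $\Theta$-chain. The positive statements follow from part 1 of Theorems 3.1 and 3.3. For the converses, take $\tau=\Theta$, suitably scaled, in the proofs of part 2. ∎

The proof of Theorem 4.1 needs two more lemmas.

**Lemma 6.2.** *Let $\phi$ be smooth and convex on an open interval $J$, excluding the case where $J=\mathbb R$ and $\phi$ is affine. Define $s$ by (5), and put $k=1/(2s)$. Then $k$ is smooth and positive, and there is a smooth function $r$ with*

$$|r|\le k,\qquad k'=-2rk,\qquad M\phi''=k^2+r^2+r'. \tag{12}$$

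*The integral of $k$ diverges at both ends of $J$. For a Gaussian factor, $r=0$.*

**Proof.** For $a<z$ in $J$, minimise the energy in (5) on $[a,z]$ subject to $u(a)=0$ and $u(z)=1$. The minimum is $w'(z)/w(z)$, where $w''=M\phi''w$, $w(a)=0$ and $w'(a)=1$. As a function of $z$, this minimum solves $m'=M\phi''-m^2$.

As $a$ decreases to $\inf J$, the minimum decreases to a solution $m_-\ge0$ of the same equation. On the right of $z$ we obtain in the same way $m_+\ge0$, with $m_+'=m_+^2-M\phi''$. Then $1/s=m_-+m_+$, and (12) holds with $r=(m_--m_+)/2$.

By the Cauchy–Schwarz inequality, $s$ is at most the distance to the boundary of $J$. If $k$ vanished somewhere, (12) would give $k\equiv0$. This would force $\phi''=0$ and $J=\mathbb R$, which is excluded. Since $|s'|=|r|/k\le1$, the integral of $k$ diverges at both ends. For a Gaussian factor, $m_-=m_+=\sqrt{M\phi''}$. ∎

Put $k_e=1/\{2s_e(a_e\cdot x)\}$, and define the metric

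$$g(x)=\sum_ek_e^2\,a_ea_e^{\mathsf T}.$$

From now on $(v,w)=v^{\mathsf T}gw$ and $|v|^2=(v,v)$. Write $\hat v_j=k_j\,a_j\cdot v$, so that $|v|^2=\sum_j\hat v_j^2$. The Cauchy–Binet formula gives

$$p_B=\frac{\det(A_B)^2\prod_{e\in B}k_e^2}{\det g}.$$

Let $c_{B,e}$ be the column of $A_B^{-1}$ indexed by $e\in B$. This is the direction of the update in step 2 of the sampler. Let $u_{B,e}=c_{B,e}/|c_{B,e}|$.

**Lemma 6.3.** *At every point, $\sum_B\sum_{e\in B}p_B\,u_{B,e}u_{B,e}^{\mathsf T}=g^{-1}$.*

**Proof.** Change coordinates so that $g=I$, and put $b_e=k_ea_e$. For a set $R$ of $n-1$ indices, define $w_R$ by $\det(b_R,v)=w_R\cdot v$. If $B=R\cup\{e\}$ is a basis, then $u_{B,e}$ is parallel to $w_R$ and $p_B=(w_R\cdot b_e)^2$. For fixed $R$, these probabilities sum to $|w_R|^2$.

The sum in the lemma is therefore $\sum_Rw_Rw_R^{\mathsf T}$. By Cauchy–Binet,

$$\sum_R(w_R\cdot v)^2=\det(I+vv^{\mathsf T})-1=|v|^2 ,$$

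which proves the claim. ∎

**Proof of Theorem 4.1.** Let $\Omega=\{x:a_e\cdot x\in J_e\text{ for all }e\}$. Let $P_{B,e}$ be conditional expectation on lines parallel to $c_{B,e}$, under the measure $p_B\pi$. The Dirichlet form of the sampler is

$$\mathcal E(F)=\frac1n\sum_{B,e}\int(F-P_{B,e}F)^2\,p_B\,d\pi .$$

Until Step 5 we assume that each $\phi_e$ is smooth on $J_e$. For $\psi\in C_c^\infty(\Omega)$ put

$$v=g^{-1}\nabla\psi,\qquad \eta=-\mathrm{div}\,v+\nabla U\cdot v .$$

Then $\mathbf E_\pi[\eta\,G]=\mathbf E_\pi[v\cdot\nabla G]$ for every smooth $G$. We shall bound $\mathbf E_\pi[F\eta]$ in terms of $\mathcal E(F)$ and the $L^2(\pi)$ norm $\|\eta\|$.

*Step 1: bounds on $v$.* Let $Dv$ be the Jacobian matrix of $v$. Differentiating $gv=\nabla\psi$ gives

$$g\,Dv=\nabla^2\psi-\sum_e(k_e^2)'(a_e\cdot v)\,a_ea_e^{\mathsf T}.$$

The right side is symmetric. Hence $\mathrm{tr}\{(Dv)^2\}$ equals $\|Dv\|_g^2$, the squared Hilbert–Schmidt norm in the metric $g$. Put

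$$d^2=\mathbf E_\pi\|Dv\|_g^2,\qquad y^2=M^{-1}\mathbf E_\pi|v|^2 .$$

Two integrations by parts give the Bochner identity

$$\|\eta\|^2=d^2+\mathbf E_\pi[v^{\mathsf T}\nabla^2U\,v].$$

Let $\omega=\sum_er_ea_e$. At most $M$ of the $r_e$ are nonzero, so $|\omega\cdot w|\le\sqrt M|w|$ for every $w$. By (12),

$$M\,v^{\mathsf T}\nabla^2U\,v\ \ge\ |v|^2+\sum_er_e'(a_e\cdot v)^2=|v|^2+v\cdot\nabla(\omega\cdot v)-\omega\cdot(Dv\,v).$$

The middle term on the right has expectation $\mathbf E_\pi[\eta\,\omega\cdot v]$. The Cauchy–Schwarz inequality now gives

$$\|\eta\|^2\ge d^2+y^2-\|\eta\|y-dy .$$

Using $dy\le d^2+y^2/4$, we get $\|\eta\|^2\ge\tfrac34y^2-\|\eta\|y$. Maximising over $y$ instead, we get $d^2\le\|\eta\|^2+(\|\eta\|+d)^2/4$. These two inequalities imply

$$y\le2\|\eta\|,\qquad d\le2\|\eta\|. \tag{13}$$

*Step 2: splitting $\eta$ among the updates.* For each pair $(B,e)$ write $c=c_{B,e}$ and $u=u_{B,e}$. Put

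$$\lambda=\frac{(c,v)}{|c|^2},\qquad \Psi=U-\log p_B,\qquad \eta_{B,e}=-\dot\lambda+\lambda\dot\Psi,$$

where a dot denotes differentiation along the fixed vector $c$.

Lemma 6.3 gives $v=\sum_{B,e}p_B\lambda c$, and hence $\eta=\sum_{B,e}p_B\eta_{B,e}$. Since $\lambda$ has compact support, $P_{B,e}\eta_{B,e}=0$. Therefore

$$\bigl(\mathbf E_\pi[F\eta]\bigr)^2\le n\,\mathcal E(F)\sum_{B,e}\int\eta_{B,e}^2\,p_B\,d\pi . \tag{14}$$

*Step 3: the estimate on a line.* Suppose $\dot\Psi=\beta+\rho$, with $\beta$ and $\rho$ smooth. Take integrals along a line, with weight $e^{-\Psi}$. Integration by parts gives

$$\int\eta_{B,e}^2=\int(\dot\lambda^2+\lambda^2\ddot\Psi),\qquad \int\lambda^2\dot\rho=\int(\eta_{B,e}-\dot\lambda)\lambda\rho .$$

The last integrand is at most $\tfrac12\eta_{B,e}^2+\tfrac12\dot\lambda^2+\lambda^2\rho^2$. Thus

$$\int\eta_{B,e}^2\le3\int\dot\lambda^2+2\int\lambda^2(\dot\beta+\rho^2). \tag{15}$$

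Along the line, $z_e$ is the only error in $B$ that moves. So $\Psi=U+\log\det g-2\log k_e+\text{const}$. We choose

$$\rho=M^{-1}\omega\cdot c+4r_e\,a_e\cdot c,$$

which satisfies $|\rho|\le5|c|$. By (12),

$$\dot\beta=M^{-1}\sum_j(k_j^2+r_j^2)(a_j\cdot c)^2+\partial_c^2\log\det g .$$

The first term is at most $2|c|^2$. For the second, (12) and $\phi_j''\ge0$ give

$$(k_j^2)'=-4r_jk_j^2,\qquad (k_j^2)''=k_j^2(16r_j^2-4r_j')\le24k_j^4 .$$

Also $k_j^2a_j^{\mathsf T}g^{-1}a_j\le1$. Hence $\partial_c^2\log\det g\le\mathrm{tr}(g^{-1}\ddot g)\le24|c|^2$. Altogether,

$$\lambda^2(\dot\beta+\rho^2)\le51\,(u,v)^2. \tag{16}$$

Next,

$$\dot\lambda=(u,Dv\,u)+\frac{c^{\mathsf T}\dot g\,v}{|c|^2}-\frac{(c,v)\,c^{\mathsf T}\dot g\,c}{|c|^4}.$$

The second term is at most $4\sum_j\hat u_j^2|\hat v_j|$ in modulus, and the third is at most $4|(u,v)|$. Since $\sum_j\hat u_j^2=1$, Jensen's inequality gives

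$$\dot\lambda^2\le3|Dv\,u|^2+48\sum_j\hat u_j^2\hat v_j^2+48\,(u,v)^2. \tag{17}$$

By Lemma 6.3,

$$\sum_{B,e}p_B|Dv\,u|^2=\|Dv\|_g^2,\qquad \sum_{B,e}p_B(u,v)^2=|v|^2,\qquad \sum_{B,e}p_B\hat u_j^2=k_j^2a_j^{\mathsf T}g^{-1}a_j\le1 .$$

Integrate (15) over the lines, insert (16) and (17), and sum over $(B,e)$. With (13), this gives

$$\sum_{B,e}\int\eta_{B,e}^2\,p_B\,d\pi\le9d^2+390My^2\le1600M\|\eta\|^2 .$$

So (14) becomes

$$\bigl(\mathbf E_\pi[F\eta]\bigr)^2\le1600\,nM\,\mathcal E(F)\,\|\eta\|^2. \tag{18}$$

*Step 4: the functions $\eta$ are dense among centred functions.* Suppose $G\in L^2(\pi)$ is orthogonal to all of them. Then $G$ is a distributional solution of $\mathrm{div}(e^{-U}g^{-1}\nabla G)=0$, so it is smooth by elliptic regularity. Testing with $\psi=\chi^2G$, for $\chi\in C_c^\infty(\Omega)$, gives

$$\mathbf E_\pi\bigl[\chi^2|g^{-1}\nabla G|^2\bigr]\le4\,\mathbf E_\pi\bigl[G^2|g^{-1}\nabla\chi|^2\bigr].$$

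By Lemma 6.2, a primitive $K_e$ of $k_e$ maps $J_e$ onto $\mathbb R$. Fix $\chi_0\in C_c^\infty(\mathbb R^N)$ equal to $1$ near the origin, and take

$$\chi=\chi_0\bigl(K_1(z_1)/L,\dots,K_N(z_N)/L\bigr).$$

This function has compact support in $\Omega$, and $|g^{-1}\nabla\chi|=O(1/L)$ uniformly. Letting $L\to\infty$ shows that $G$ is constant. Taking the supremum over $\eta$ in (18), we conclude that

$$\mathrm{Var}_\pi F\le1600\,nM\,\mathcal E(F). \tag{19}$$

*Step 5: removing smoothness.* A convex function on an open interval is a uniform limit of smooth convex functions on that interval [2]. Approximate the non-Gaussian $\phi_e$ in this way. The posteriors converge in total variation, and the measures $d\phi_e'$ converge vaguely on $J_e$.

The infima in (5) also converge. The upper bound follows by using a fixed test function. For the lower bound, take near-minimisers with values in $[0,1]$. A subsequence converges locally uniformly, with weakly convergent derivatives, to a function $u$. This limit has $u(z)=1$, vanishes at the finite endpoints of $J_e$, and has energy at most the lower limit of the infima. Multiply $(u-\epsilon)_+/(1-\epsilon)$ by a slowly varying cutoff at infinity. The result is admissible in (5), and its energy exceeds that of $u$ by an arbitrarily small amount.

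Thus $p_B$ converges pointwise on $\Omega$. By Scheffé's lemma, the joint laws of $(x,B)$ converge in total variation. For bounded $F$, both sides of (19) are continuous under this convergence, since each is built from minimal mean squared errors over uniformly bounded predictors. Hence (19) holds for bounded $F$, and by density for all $F\in L^2(\pi)$. ∎
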